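# An elementary proof of Merkulov's twisting theorem for homotopy Lie bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that the full twisting of the properad of homotopy Lie bialgebras is quasi-isomorphic to that properad. We prove this in every arity and loop order with one explicit homotopy and one filtration. The argument uses no Koszul duality, no ½-props and no earlier result on twisting. We also show that the other principal theorem of his paper, on quasi-Lie bialgebras, is false with the cobracket stated there, and we prove a corrected version.

## 1. Results and previous work

We work over a field $\mathbb K$ of characteristic zero. Let $\mathcal H=\mathit{Holieb}_{c,d}$ be the minimal resolution of the properad $\mathit{Lieb}_{c,d}$ of Lie bialgebras with bracket of degree $1-d$ and cobracket of degree $1-c$ [MaV, V]. Its full twisting $\mathrm{Tw}\,\mathcal H$ is recalled in §2. Numbered references to [M] are to the arXiv version.

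**Theorem** (Merkulov [M, 4.3.6]). *For all $c,d\in\mathbb Z$, the projection $p:\mathrm{Tw}\,\mathcal H\to\mathcal H$ is a quasi-isomorphism. Hence $H^\bullet(\mathrm{Tw}\,\mathcal H)=\mathit{Lieb}_{c,d}$.*

The only earlier proof I know is Merkulov's. It first eliminates the higher Maurer–Cartan generators by a spectral sequence. It then applies Kontsevich's path filtration and the cohomology computation for the Lie bialgebra ½-prop [MaV]. Finally it invokes the operadic case of the theorem, due to Dolgushev and Willwacher [DW].

**What is new.** We observe that $\mathrm{Tw}\,\mathcal H$ carries two solutions of the Maurer–Cartan equation. They define a properad $\mathcal E$ of two-coloured graphs and a factorization of the identity
$$\mathcal H\xrightarrow{\ j\ }\mathcal E\xrightarrow{\ \varphi\ }\mathrm{Tw}\,\mathcal H\xrightarrow{\ p\ }\mathcal H .$$

- The map $j$ is a quasi-isomorphism by a homotopy that erases one bivalent vertex (§3).
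- The map $\varphi$ is a quasi-isomorphism because deleting the root is a bijection from rooted trees to forests (§4).

The ½-prop machinery disappears, and the Dolgushev–Willwacher theorem comes out as the case of trees with one output. Section 5 corrects the quasi-Lie bialgebra theorem [M, 3.4].

Several ingredients are borrowed. Viewing twisting as a gauge transformation follows [DSV, CV] and the coordinate description in [M, 4.6.1]. The black part of $\mathcal E$ is Merkulov's "plus" construction. Pruning antennas is a standard device for graph complexes [W], and the homotopy is the classical extra degeneracy.

**Completions.** The differential of $\mathrm{Tw}\,\mathcal H$ involves infinite sums, and [M] does not state a completion. As usual for graph complexes, we work one loop order at a time. This proves the theorem for both the direct sum and the product over loop orders. The appendix deduces it also for the completion by the number of Maurer–Cartan vertices alone; that deduction uses known structure theorems for $\mathit{Lieb}_{c,d}$.

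The proof uses two standard facts.

**(F1)** Consider a filtered map between complexes with complete descending filtrations $C=F^0\supset F^1\supset\cdots$. If it is a quasi-isomorphism on associated graded complexes, it is a quasi-isomorphism.

**(F2)** Tensor products and coinvariants of finite groups preserve quasi-isomorphisms. Hence so does the free properad functor.

## 2. The twisted properad

A degree shift changes $(c,d)$ to $(c+d,0)$ and commutes with $\mathrm{Tw}$ by definition. We therefore assume $d=0$. An operation of arity $(m,n)$ has $m$ outputs and $n$ inputs. Graphs are connected, directed from bottom to top, and have no directed cycles. A graph has *type* $(m,n,g)$ if it has arity $(m,n)$ and loop order $g$.

For a properad $\mathcal P$, let $\mathfrak g(\mathcal P)$ be the usual convolution Lie algebra [MV], with arities $(m,0)$ included. Its elements are families $a_{m,n}\in\mathcal P(m,n)$, for $m\ge1$ and $n\ge0$, which are symmetric in the inputs and $\mathrm{sgn}^c$-symmetric in the outputs. An operation of degree $i$ with $m$ outputs has degree $i+c(m-1)$ in $\mathfrak g(\mathcal P)$. The bracket is
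$$[a,b]=a\circ b-(-1)^{|a||b|}\,b\circ a ,$$
where $a\circ b$ joins one output of $b$ to one input of $a$ and sums over the distributions of the labelled legs. For $h\in\mathcal P(1,1)$, the operator $[h,-]$ is induced by the derivation $D_h$ of $\mathcal P$ that attaches $h$ to each output and, with the opposite sign, to each input.

The properad $\mathcal H$ is free on the components $\pi_{m,n}$ ($m,n\ge1$, $m+n\ge3$) of an element $\pi$ of degree $1$, with
$$\partial\pi=-\tfrac12[\pi,\pi].$$

Freely adjoin the components $\gamma_m$, of arity $(m,0)$ with $m\ge1$, of an element $\gamma$ of degree $0$. We call these vertices *sources*. In each type and degree we allow infinite sums of graphs. Only finitely many graphs of a given type have a given number of sources.

Put $R=[-,\gamma]$. This is a derivation of the Lie algebra, and it kills elements without inputs. The element $\Pi=e^R\pi$ is the sum, with coefficients $1/k!$, of all ways to attach $k\ge 0$ sources to a $\pi$-vertex by one edge each. Write
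$$\Pi=\kappa+h+\tilde\pi ,$$
where $\kappa$ consists of the components without inputs and $h$ is the component of arity $(1,1)$. Merkulov's definition [M, 4.3] is
$$\partial\gamma=-\kappa,\qquad \delta=\partial+D_h .$$
The resulting properad, with differential $\delta$, is $\mathrm{Tw}\,\mathcal H$. The projection $p$ sends $\gamma$ to $0$. The differential replaces a vertex by trees, so it preserves types.

**Lemma 1.** *We have $\delta^2=0$. Both $a=\tilde\pi$ and $a=\pi-h$ satisfy $\delta a=-\frac12[a,a]$.*

*Proof.* The equation $\partial\gamma=-\kappa$ gives $\partial R-R\partial=[\kappa,-]$. This operator commutes with $R$, because $R\kappa=0$. Since $e^R$ preserves brackets,
$$\partial\Pi=e^R\partial\pi+[\kappa,\Pi]=-\tfrac12[\Pi,\Pi]+[\kappa,\Pi]=-\tfrac12[\Pi-\kappa,\Pi-\kappa].\tag{1}$$
The last step uses $[\kappa,\kappa]=0$. Separating arities gives
$$\partial\kappa=0,\qquad \partial h=-h^2,\qquad \partial\tilde\pi=-[h,\tilde\pi]-\tfrac12[\tilde\pi,\tilde\pi].$$
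The first two equations give $\partial^2=0$ and $\delta^2=D_{\partial h+h^2}=0$. The third is the claim for $\tilde\pi$. Finally, $\delta h=\frac12[h,h]$, so
$$\delta(\pi-h)=-\tfrac12[\pi,\pi]+[h,\pi]-\tfrac12[h,h]=-\tfrac12[\pi-h,\pi-h].\qquad\square$$

Let $\mathcal E$ be the free properad on

- *white* generators $w_{m,n}$, for $m,n\ge1$ and $m+n\ge3$;
- *black* generators $b_{m,n}$, for all $m,n\ge1$, including $b_{1,1}$.

Here $w$ and $b$ have degree $1$ in $\mathfrak g(\mathcal E)$, and
$$\delta w=-\tfrac12[w,w],\qquad \delta b=-\tfrac12[b,b].$$
Thus $\delta$ splits a vertex into two vertices of the same colour. By Lemma 1, the formulas
$$j(\pi)=w,\qquad \varphi(w)=\tilde\pi,\qquad \varphi(b)=\pi-h$$
define type-preserving morphisms of dg properads, and $p\varphi j=\mathrm{id}$. The theorem therefore follows from Lemmas 2 and 3.

## 3. Erasing a bivalent vertex

**Lemma 2.** *The map $j:\mathcal H\to\mathcal E$ is a quasi-isomorphism.*

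*Proof.* An *exit* of a graph is an output of a black vertex that either is a leg or enters a white vertex. Splitting a vertex does not change the set of exits, so $\mathcal E$ is a direct sum of complexes indexed by the number $q$ of exits.

A directed path from any black vertex to an output leg passes through an exit. Hence the summand $q=0$ is exactly $j(\mathcal H)$. We show that each summand with $q\ge1$ is acyclic. By (F2), we may number the exits $1,\dots,q$.

Let $\sigma\Gamma$ be the graph obtained by inserting $b_{1,1}$ on exit $1$ of $\Gamma$. The output of the new vertex becomes exit $1$. To fix signs, write the new vertex as the first tensor factor. The operator $\sigma$ is a bijection onto the graphs in which exit $1$ starts at a bivalent vertex fed by a black vertex. Define $s(\sigma\Gamma)=\Gamma$, and put $s=0$ on all other graphs.

Since $\delta b_{1,1}=-b_{1,1}^2$, we have $\delta\sigma\Gamma=-\sigma^2\Gamma-\sigma\delta\Gamma$. Therefore
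$$(s\delta+\delta s)\,\sigma\Gamma=-\sigma\Gamma-\delta\Gamma+\delta\Gamma=-\sigma\Gamma .$$

If $\Gamma$ is not in the image of $\sigma$, exactly one term of $\delta\Gamma$ is in that image. It is $-\sigma\Gamma$, obtained by splitting off a bivalent vertex along exit $1$. So $(s\delta+\delta s)\Gamma=-\Gamma$ in this case too. Thus $-s$ is a contracting homotopy. $\square$

## 4. Trees and forests

**Lemma 3.** *The map $\varphi:\mathcal E\to\mathrm{Tw}\,\mathcal H$ is a quasi-isomorphism.*

*Proof.* Call a graph of type $(1,0,0)$ an *antenna*. Every vertex has an output, so an antenna is a rooted tree with leaves $\gamma_1$ and other vertices $\pi_{1,r}$, $r\ge2$. The single vertex $\gamma_1$ counts as an antenna. Steps 1–3 treat all other types, and Step 4 treats antennas.

**Step 1: the filtration.** Repeatedly delete univalent vertices together with their edges, counting legs in the valence. What remains is the *core*. The original graph is recovered uniquely by attaching a forest of antennas to each core vertex. Define
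$$\text{weight}=\#\{\text{sources}\}+\#\{\text{core vertices}\}.$$

When $\delta$ replaces a vertex by a tree, the number of sources does not decrease. A core vertex yields at least one core vertex, an antenna vertex yields only antenna vertices, and all other vertices keep their status. So weight defines a complete descending filtration by subcomplexes.

The terms of $D_h$, and the terms of $\kappa$ with several sources, increase the number of sources. Of the remaining terms, those that create no additional core vertex do one of three things:

1. split a vertex inside an antenna;
2. join two or more antennas at the same core vertex into one antenna with a new root;
3. replace $\gamma_m$, $m\ge2$, by $-\pi_{m,1}(\gamma_1)$.

Each of these involves just one core vertex and its antennas. For $m\ge1$ and $m+n\ge2$, let $M(m,n)$ be the complex spanned by a single core vertex with $m$ output legs, $n$ input legs and any admissible forest of antennas, with differential given by 1–3. In every type other than $(1,0,0)$ we obtain
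$$\mathrm{gr}\,\mathrm{Tw}\,\mathcal H=\mathrm{Free}(M).$$

**Step 2: the cohomology of $M$.** The forests with $k\ge2$ leaves in total span a direct summand of $M(m,n)$. In this summand, the forests with one tree span a subcomplex. The quotient is spanned by the forests with at least two trees.

The component of the differential from the quotient to the subcomplex joins all the trees at a new root. It is an isomorphism: up to sign, its inverse deletes the root. So the summand is the cone of an isomorphism, and is acyclic.

It remains to consider $k\le1$. If $n=0$, the remaining elements are $\gamma_m$ and $\pi_{m,1}(\gamma_1)$, and they cancel by rule 3. If $n\ge1$, the remaining elements are the cocycles
$$\pi_{m,n}\quad(m+n\ge3),\qquad\quad \pi_{m,n+1}(\gamma_1,-,\dots,-)\quad(m+n\ge2).\tag{2}$$
These therefore form a basis of $H^\bullet(M)$.

**Step 3: comparison with $\mathcal E$.** Put $u=w-b$, so that $u_{1,1}=-b_{1,1}$. The properad $\mathcal E$ is free on the span $N$ of
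$$b_{m,n}\quad(m+n\ge3),\qquad\quad u_{m,n}\quad(m+n\ge2),$$
where $m,n\ge1$. Give these generators weights $1$ and $2$ respectively. The formulas
$$\delta b=-\tfrac12[b,b],\qquad \delta u=-[b,u]-\tfrac12[u,u]$$
show that $\delta$ strictly raises weight. Hence $\mathrm{gr}\,\mathcal E=\mathrm{Free}(N)$ with zero differential.

A graph in $\mathcal E$ of type $(m,n,g)$ with $v$ vertices has degree $v+c(1-g-m)$. So each type is finite-dimensional in each degree, and the filtration is complete.

On the new generators,
$$\varphi(b_{m,n})=\pi_{m,n},\qquad \varphi(u_{m,n})=(e^R\pi-\pi)_{m,n}=\pi_{m,n+1}(\gamma_1,-,\dots,-)+(\text{weight}\ge3).$$
Thus $\varphi$ is filtered, and $\mathrm{gr}\,\varphi$ is induced by the map $N\to M$ sending the generators to the basis (2). This map is a quasi-isomorphism by Step 2. By (F2) and (F1), so is $\varphi$, in every type other than $(1,0,0)$.

**Step 4: antennas.** The properad $\mathcal E$ vanishes in type $(1,0,0)$, so we must show that the complex $T$ of antennas is acyclic. Filter $T$ by the number of leaves. The graded piece $T_k$ consists of trees with $k$ leaves, and its differential splits vertices.

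The spaces $T_1$ and $T_2$ are one-dimensional, and
$$\delta\gamma_1=\tfrac12\pi_{1,2}(\gamma_1,\gamma_1)+(\text{trees with at least three leaves}).$$
So by (F1) it suffices to show that $T_k$ is acyclic for $k\ge3$.

Let $T'_k$ be the same complex with one of the $k$ leaves replaced by an input leg. Its graphs have type $(1,1,0)$, and their cores are chains of bivalent vertices. By Steps 1 and 2, $H^\bullet(T'_k)$ is spanned by the cocycle $x^{k-1}$, where $x=\pi_{1,2}(\gamma_1,-)$.

Filling the input with $\gamma_1$ is a chain map $T'_k\to T_k$. Averaging over the choice of a leaf gives a chain section. Hence $H^\bullet(T_k)$ is spanned by $x^{k-1}\gamma_1$. For $k\ge3$ this element is exact, because the differential of $x^{k-3}\pi_{1,3}(\gamma_1,\gamma_1,\gamma_1)$ in $T_k$ is $\pm3\,x^{k-1}\gamma_1$. $\square$

This proves the theorem.

## 5. The quasi-Lie bialgebra theorem

Let $\mathcal P$ be a dg properad under $\mathit{Lieb}_{c,d}$, with bracket $\mu$ and cobracket $\nu$. The partial twisting $\mathrm{tw}\,\mathcal P$ adjoins only $\gamma_1$. Its differential is $\delta=\partial+D_h$, where $\partial\gamma_1=-\frac12\mu(\gamma_1,\gamma_1)$ and $h=\mu(\gamma_1,-)$. Put
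$$t=\nu(\gamma_1),\qquad Y=(1\otimes\mu\otimes1)(t\otimes t),$$
and let $\Phi$ be the sum of the three cyclic permutations of $Y$.

Theorem 3.4 of [M] asserts that a morphism $q\mathit{Lieb}_{c-1,d}\to H^\bullet(\mathrm{tw}\,\mathcal P)$ from the properad of quasi-Lie bialgebras is given by the bracket $\mu$, the $(3,0)$-operation $\Phi$, and the cobracket
$$\Delta(x)=\tfrac12\bigl(1-(-1)^c\tau\bigr)(\mathrm{ad}_x\otimes1)\,t .$$
Here $\tau$ exchanges the two outputs.

**Proposition 4.** *This cobracket does not in general satisfy the compatibility relation with the bracket.*

*Proof.* Take $(c,d)=(2,1)$. Then $\mu$ is an ordinary Lie bracket, $\nu$ is symmetric of degree $-1$, and $q\mathit{Lieb}_{1,1}$ governs ordinary quasi-Lie bialgebras.

Let $V=\mathfrak{sl}_2\oplus\mathbb Kz$, with $z$ central of degree $1$. In the standard basis $E,F,H$ of $\mathfrak{sl}_2$, set
$$\nu(\mathfrak{sl}_2)=0,\qquad \nu(z)=\Omega=E\otimes F+F\otimes E+\tfrac12H\otimes H .$$
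Every composite of two cobrackets vanishes, $\nu$ kills all brackets, and $\Omega$ is invariant. Hence $V$ is a $\mathit{Lieb}_{2,1}$-algebra.

The element $z$ is Maurer–Cartan, and its twisted differential is zero. For $\mathcal P=\mathit{Lieb}_{2,1}$, sending $\gamma_1$ to $z$ therefore gives a morphism $H^\bullet(\mathrm{tw}\,\mathcal P)\to\mathrm{End}_V$. (If $\mathrm{tw}\,\mathcal P$ is completed, use $\lambda z$ over $\mathbb K[[\lambda]]$.)

On $\mathfrak{sl}_2$, invariance of $\Omega$ gives $\Delta(x)=(\mathrm{ad}_x\otimes1)\Omega$, and shows that $\Delta$ is equivariant. Consequently
$$x\cdot\Delta(y)-y\cdot\Delta(x)=2\,\Delta([x,y]).$$
The compatibility relation requires the left side to equal $\Delta([x,y])$. It would therefore force $\Delta([x,y])=0$, as would the opposite sign convention. But
$$\Delta([E,F])=2(E\otimes F-F\otimes E)\ne0.\qquad\square$$

The same example excludes every nonzero multiple of $\Delta$. The other two operations can be kept: they give Drinfeld's quasi-Lie bialgebra associated with an invariant $2$-tensor [D].

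**Proposition 5.** *For all $c,d$ and $\mathcal P$, the bracket $\mu$, the zero cobracket and $\Phi$ define a morphism $q\mathit{Lieb}_{c-1,d}\to H^\bullet(\mathrm{tw}\,\mathcal P)$.*

*Proof.* Repeat computation (1) with $\pi=\mu+\nu$, $\gamma=\gamma_1$ and $\kappa=\frac12\mu(\gamma_1,\gamma_1)$. Now $\Pi-\kappa=t+h+\mu+\nu$. The components of arities $(1,2)$, $(2,0)$ and $(2,1)$ give
$$\delta\mu=0,\qquad\delta t=0,\qquad\delta\nu=-[\mu,t].$$
The last equation says that $t$ is ad-invariant in cohomology. The bracket is ad-invariant by the Jacobi identity. Hence so are $Y$ and $\Phi$. With zero cobracket, the quasi-Lie bialgebra relations reduce to the Jacobi identity and the invariance of $\Phi$.

To check symmetry and degree, shift to $d=1$. Then $\mu$ is skew of degree $0$, while $t$ has degree $2-c$ and $\tau t=(-1)^ct$. Reversing the outputs of $Y$ exchanges the two copies of $t$, flips both, and flips $\mu$. The total sign is $(-1)^{c-1}$. So $\Phi$ is $\mathrm{sgn}^{c-1}$-symmetric of degree $4-2c$, as required. $\square$

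## Appendix. Completing by sources alone

Fix a type $(m,n,g)$, and let $F^k\subset\mathrm{Tw}\,\mathcal H$ consist of the sums of graphs with at least $k$ sources. We proved that $F^1=\ker p$ is acyclic. Completing by sources alone admits the families $(z_g)_{g\ge0}$ such that, for each $k$, almost all $z_g$ lie in $F^k$. To find primitives of the same kind, it suffices to show:

*For $k\ge1$, the inclusion $F^{k+1}\to F^k$ is zero on cohomology.*

We use three known results.

- The map $\mathcal H\to\mathit{Lieb}_{c,d}$ is a quasi-isomorphism [MaV, V].
- Composition identifies the Lie bialgebra prop in arity $(m,n)$ with $\bigoplus_r \mathrm{LA}(m,r)\otimes_{\mathbb S_r}\mathrm{LCA}(r,n)$, where $\mathrm{LA}$ and $\mathrm{LCA}$ are the props of Lie algebras and Lie coalgebras. This is the distributive law of [V]; see also [EH].
- A free Lie algebra has no homology above degree $1$, and its first homology is its space of generators.

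On $F^k/F^{k+1}$, the differential splits $\pi$-vertices or lowers the total valence of the sources. Filtering by that valence, the first result and (F2) allow us to replace $\mathcal H$ by $\mathit{Lieb}_{c,d}$. The differential becomes $\gamma_r\mapsto-\nu\circ\gamma_{r-1}$.

By the second result, we may place all cobrackets below all brackets. The differential then acts separately on each source together with the cobracket trees growing from it. If these have $r$ ends in total, they form the dual of the multilinear Chevalley–Eilenberg complex of the free Lie algebra on $r$ generators. By the third result, this is acyclic unless $r=1$.

So the cohomology of $F^k/F^{k+1}$ is spanned by graphs with $k$ univalent sources and all other vertices trivalent. Grade by the number $v$ of non-source vertices, and put $v_0=2g-2+m+n$. This cohomology then lies in degree $v_0+k$.

By completeness, $H^v(F^k)=0$ for $v<v_0+k$. Since $F^1$ is acyclic, $H^v(F^k)\cong H^{v-1}(F^1/F^k)=0$ for $v>v_0+k$. Thus $F^{k+1}$ and $F^k$ have their cohomology in different degrees, which proves the claim. $\square$
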